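# Stability of a coupled wave-Klein-Gordon system under optimal decay of the initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a wave equation and a Klein-Gordon equation in $\mathbb R^{1+3}$ coupled by mixed quadratic terms, and we determine how fast small smooth data must decay. The data are measured in a high-order energy norm with weight $\langle x\rangle^\kappa$. When the Klein-Gordon nonlinearity contains no derivative of the Klein-Gordon component, we prove global existence and linear scattering for $\kappa>1/2$, and we show that scattering can fail for $\kappa\le 1/2$. For arbitrary mixed couplings we prove global existence and scattering for $\kappa>1$, and we construct blow-up for $\kappa<1$. For $\kappa>3/2$ the solutions have the pointwise decay known for compactly supported data.

## 1. Introduction

This paper concerns the system
$$
-\Box u=F_u:=\sum_{|I|,|J|\le1}p_{IJ}\,\partial^Iu\,\partial^Jv,\qquad
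-\Box v+v=F_v:=\sum_{|I|,|J|\le1}q_{IJ}\,\partial^Iu\,\partial^Jv \tag{1.1}
$$
in $\mathbb R^{1+3}$, with data
$$
(u,\partial_tu,v,\partial_tv)|_{t=0}=(u_0,u_1,v_0,v_1). \tag{1.2}
$$
Here $\Box=-\partial_t^2+\Delta$, $I$ and $J$ are space-time multi-indices, and $p_{IJ},q_{IJ}$ are real constants. An important subclass is defined by
$$
q_{IJ}=0\quad\text{whenever }|J|=1. \tag{1.3}
$$

Global results for wave-Klein-Gordon systems were obtained by Georgiev [6], Katayama [10], LeFloch and Ma [13], and Ionescu and Pausader [9], among others. The terms of (1.1) with an undifferentiated $u$ are the hardest. Dong and Wyatt [4] treated some of them and Dong [3] treated all of them, for data supported in the unit ball. Ma and Zhang [15] studied a related system, also with compactly supported data.

The closest work is that of Q. Zhang [19], who proved global existence, sharp pointwise decay and linear scattering for non-compactly supported data under (1.3). That result requires the weight $\langle x\rangle^{k+3}$ on the $k$-th derivatives of $(\nabla u_0,u_1)$ for $k\le N$, and the weight $\langle x\rangle^{N+3}$ on the Klein-Gordon data, where $N\ge9$. Weakly decaying data have been studied for pure Klein-Gordon systems [16] and for cubic wave systems [5].

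Our aim is to find the optimal weight for (1.1). We always take $u_0\in L^6$, and we set
$$
\|\mathrm{data}\|_{N,\kappa}:=\sum_{|\alpha|\le N}\big\|\langle x\rangle^\kappa\partial^\alpha(\nabla u_0,u_1,v_0,\nabla v_0,v_1)\big\|_{L^2},\qquad
E_j(t):=\|(\partial u,v,\partial v)(t)\|_{H^j},
$$
where $\partial=(\partial_t,\nabla)$.

**Difficulties and main ideas.** For $\kappa<1$ the weight is too weak to commute even one Lorentz boost with the equations. We therefore write the solution as a superposition of free fields with localized data, and we propagate the weights by bilinear estimates.

The critical interaction is between a wave of small frequency $\lambda$ and a Klein-Gordon field issuing from a ball of radius $\rho$. At time $T$ it displaces the Klein-Gordon profile by $\lambda T$, which is expensive in a weighted norm. However, the Klein-Gordon field has by then separated into tubes transverse to the light cone. This gains a factor $\rho/(\lambda T)$, which pays for the displacement (Lemma 2.4 and Proposition 2.1).

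A second difficulty is that $\|u\|_{L^\infty}$ may decay more slowly than $t^{-1}$. We handle this at top order with Huygens' principle, the flux of $v$ through light cones, and a normal form.

Several tools are borrowed. The transform of $u$ in Section 3.1 comes from Tsutsumi [18] and [3, 4, 19]. Normal forms are due to Shatah [17], and the flux bound is used as in the ghost weight method [1]. Lemma 2.2 follows Klainerman and Machedon [12]. Combining weighted profiles with a high Sobolev norm is familiar from [7, 9]. The counterexamples adapt ideas of Glassey and Barab [8, 2] and of Lindblad [14].

**Theorem 1.1.** *There is an absolute constant $C_0$ with the following property. Let $\frac12<a\le\frac32$ and $\kappa>a$, and suppose that (1.3) holds or that $a\ge1$. Let $N\ge C_0/(\min\{a,1\}-\frac12)$. If $\|\mathrm{data}\|_{N,\kappa}\le\epsilon$ with $\epsilon$ sufficiently small, then (1.1)–(1.2) has a unique solution for all $t\ge0$. It satisfies $E_{N-1}(t)\lesssim\epsilon$, $E_N(t)\lesssim\epsilon\langle t\rangle^{1/2}$, and*
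$$
|u|\lesssim\epsilon\langle t+|x|\rangle^{-\min\{a,1\}}\langle t-|x|\rangle^{-(a-1)_+},\qquad |v|\lesssim\epsilon\langle t+|x|\rangle^{-a}. \tag{1.4}
$$

**Theorem 1.2.** *In the setting of Theorem 1.1, there is a solution $(u^*,v^*)$ of the linear homogeneous system such that, as $t\to+\infty$,*
$$
\|\partial(u-u^*)\|_{H^{N-1}}+\|(v-v^*,\partial(v-v^*))\|_{H^{N-1}}\to0 .
$$
*Under (1.3), the second term tends to zero with $H^N$ in place of $H^{N-1}$.*

**Theorem 1.3.** *Let $N\in\mathbb N$ and $\epsilon>0$ be arbitrary.*

*i) Let $F_u=0$ and $F_v=uv$. There are data with $\|\mathrm{data}\|_{N,1/2}\le\epsilon$ for which $(v,\partial_tv)$ does not scatter to a free solution in $H^1\times L^2$.*

*ii) Let $F_u=F_v=(\partial_t-\partial_1)u\,(\partial_t-\partial_1)v$ and $0\le\kappa<1$. There are $C_c^\infty$ data with $\|\mathrm{data}\|_{N,\kappa}\le\epsilon$ whose smooth solution blows up in finite time.*

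Thus $\kappa>1/2$ is the exact condition for linear scattering in the class (1.3), and $\kappa=1$ is the threshold for global existence in the full class. For $a=3/2$, (1.4) gives the decay rates of [3, 19]. The bounds (1.4) fail for $a>\kappa$ even for free fields: translate a fixed bump to distance $R$ and multiply it by $R^{-\kappa}$.

Our $N$ is much larger than the value $9$ allowed in [19], and we have not optimized it. We do not decide the endpoint $\kappa=1$ for the full class. For (1.3) and $\kappa\le1/2$ we disprove scattering, but not global existence.

Section 2 contains the linear and bilinear estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5 respectively.

## 2. Preliminaries

### 2.1. Notations

Write $r=|x|$ and $D=-i\nabla$. The multi-indices $\alpha,\beta$ are spatial. Put
$$
\delta:=\tfrac1{10}\big(\min\{a,1\}-\tfrac12\big)\le\tfrac1{20}.
$$
In exponents and in numbers of derivatives, $C$ denotes an absolute constant, independent of $a,\kappa,N$. Constants implicit in $\lesssim$ may depend on $a,\kappa,N$ and on the coefficients of (1.1).

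The letters $\rho,\rho_1,\mu,T$ range over $\{1,2,4,\dots\}$. Let $\mathcal I_1=[0,2]$, let $\mathcal I_T=[T,2T]$ for $T\ge2$, and write $L^p_T$ for $L^p_t(\mathcal I_T)$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $r\le1/2$ and supported in $r\le1$. Set $\chi_1=\chi$ and $\chi_\rho=\chi(\cdot/\rho)-\chi(2\cdot/\rho)$ for $\rho\ge2$. Set $P_\mu=\chi_\mu(D)$ and $P_{\le\lambda}=\chi(D/\lambda)$.

We use the norms
$$
\|f\|_{X^j}=\sum_{|\alpha|\le j}\sum_\rho\rho^a\|\chi_\rho\partial^\alpha f\|_2,\qquad
\|f\|_{X^j_t}=\|f\|_{X^j}+\langle t\rangle^a\|f\|_{H^j},
$$
omitting $j$ when $j=0$. For a function of $(t,x)$ we define, on the time interval under consideration,
$$
\|g\|_\Phi=\sup_\rho\rho^{-1/2}\|g\|_{L^2(\{|t-r|\le\rho\})}.
$$
Clearly $\|f\|_X\lesssim\|\langle x\rangle^\kappa f\|_2$. With $y(\xi)=\xi/\langle\xi\rangle$, we have
$$
xe^{\mp it\langle D\rangle}=e^{\mp it\langle D\rangle}(x\pm t\,y(D)),\qquad
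\|f\|_X\lesssim R^a\|\langle x/R\rangle^2f\|_2\quad(R\ge1). \tag{2.1}
$$
Apply (2.1) to the part of $f$ in $r\lesssim\langle t\rangle$ and to each dyadic piece beyond it. This gives
$$
\|e^{\pm it\langle D\rangle}f\|_{X_t^j}\lesssim\|f\|_{X^j_t}. \tag{2.2}
$$

A multilinear Fourier multiplier $\Pi$ is called *admissible* if its symbol is smooth, and the symbol and all its derivatives are $O(\langle\xi_1,\dots,\xi_m\rangle^C)$. In that case
$$
\Pi(g_1,\dots,g_m)(x)=\int K(z)\prod_{i}\big((1-\Delta)^{C}g_i\big)(x-z_i)\,dz, \tag{2.3}
$$
where $|K|$ has finite moments of all orders. Translation by $z$ changes our weighted norms by at most a power of $\langle z\rangle$. Hence estimates for products extend to admissible operators at the cost of $C$ derivatives.

### 2.2. Estimates for free waves

A *$\rho$-wave* is a finite-energy solution of $\Box w=0$ whose data at $t=0$ are supported in $r\le\rho$. For a free wave $w$, define
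$$
\|w\|_{Y^j}=\inf\Big\{\sum_\rho\rho^a\|\partial w_\rho(0)\|_{H^j}:\ w=\sum_\rho w_\rho,\ w_\rho\text{ a $\rho$-wave}\Big\}.
$$
This norm has three elementary properties.

- We have $\|w\|_{Y^j}\lesssim\|\langle x\rangle^\kappa\partial w(0)\|_{H^j}$. To see this, cut the data with $\chi_\rho$ and use Hardy's inequality $\|\langle x\rangle^{\kappa-1}w(0)\|_2\lesssim\|\langle x\rangle^\kappa\nabla w(0)\|_2$.
- If $w$ has data $(0,g)$ at time $\tau\geq0$, then $\|w\|_{Y^j}\lesssim\|g\|_{X^j_\tau}$. This follows from finite propagation speed and energy conservation.
- For $M\ge1$ we have $\|\partial^\alpha P_{\le M}w\|_{Y^j}\lesssim M^j\|w\|_{Y^{|\alpha|}}$. To see this, cut the kernel of $P_{\le M}$ with $\chi_\rho$.

**Lemma 2.1.** *Let $w$ be a free wave with $w(0)\in\dot H^1$.*

*i) We have $\|w\|_{L^2_TL^\infty}\lesssim T^\delta\|\partial w(0)\|_{H^1}$.*

*ii) If $w$ is a $\rho$-wave with $\|\partial w(0)\|_{H^2}\le1$, then $w$ is supported in $|t-r|\le\rho$, and*
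$$
|w|\lesssim\min\{1,\rho/\langle t\rangle\},\qquad \rho^{1/2}\|w\|_{L^2_TL^\infty}\lesssim T^{-4\delta}\rho^a .
$$

*iii) If $\|w\|_{Y^2}\le1$, then*
$$
|w|\lesssim\langle t+r\rangle^{-\min\{a,1\}}\langle t-r\rangle^{-(a-1)_+},\quad
\|w\|_{L^2_TL^\infty}\lesssim T^{-1/5},\quad
\|wg\|_{L^1_TL^2}\lesssim T^{-4\delta}\|g\|_\Phi .
$$

*Proof.* Let $1/q=1/2-\delta$. The wave Strichartz estimate [11] and Bernstein's inequality bound the $L^q_tL^\infty$ norm of the piece of $w$ at frequency $\lambda$ by $\lambda^\delta$ times its energy norm. Summing in $\lambda$ and applying Hölder's inequality in time gives i).

In ii), the support property is Huygens' principle. The bound $|w|\lesssim1$ is Sobolev's inequality. For $t\ge\rho$, the sphere in Kirchhoff's formula meets the support of the data in area $O(\rho^2)$, so Cauchy–Schwarz and the trace theorem give $|w|\lesssim\rho/t$. Together with i), this yields
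$$
\|w\|_{L^2_TL^\infty}\lesssim T^\delta\min\{1,\rho T^{-1/2}\}.
$$
Moreover $\rho^{1/2-a}\min\{1,\rho T^{-1/2}\}\le T^{1/4-a/2}\le T^{-5\delta}$, which proves ii).

For iii), sum these bounds over $\rho$-waves. On the support of a $\rho$-wave we have $\langle t-r\rangle\lesssim\rho$ and $\langle t+r\rangle\lesssim\langle t\rangle+\rho$. For the second estimate, use $\rho^{-a}\min\{1,\rho T^{-1/2}\}\le T^{-1/4}$. ∎

**Lemma 2.2.** *Let $W=e^{\pm it|D|}h$. Suppose that $\hat g$ is supported in a cube $Q$ of side $\ell$, and that $\phi$ is real and smooth with $|\nabla\phi|\le1-\sigma$ on $Q$. Then*
$$
\|W\,e^{-it\phi(D)}g\|_{L^2(\mathbb R^{1+3})}\lesssim\sigma^{-1/2}\ell\,\|h\|_2\|g\|_2. \tag{2.4}
$$
*If $|y_0|\le1-\sigma$ and $R\ge1$, then*
$$
\big\|\langle(x-ty_0)/R\rangle^{-2}W\big\|_{L^2(\mathbb R^{1+3})}\lesssim\sigma^{-1/2}R^{1/2}\|h\|_2. \tag{2.5}
$$

*Proof.* By Plancherel and Cauchy–Schwarz, (2.4) follows from
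$$
\sup_{\tau,\zeta}\int_Q\delta_0\big(\tau+\phi(\eta)\mp|\zeta-\eta|\big)\,d\eta\lesssim\ell^2/\sigma,
$$
where $\delta_0$ is the Dirac mass. Use polar coordinates centred at $\zeta$. Along each ray, the argument of $\delta_0$ is monotone in $Q$, with derivative at least $\sigma$ in absolute value. The solid angle of $Q$ times $\max_Q|\eta-\zeta|^2$ is $O(\ell^2)$. This proves (2.4).

For (2.5), take $\phi(\eta)=y_0\cdot\eta$ and let $g$ be a band-limited bump at spatial scale $R$. Then $\ell\sim R^{-1}$ and $\|g\|_2\sim R^{3/2}$. Sum the squares of (2.4) over translates of $g$. ∎

### 2.3. Estimates for free Klein-Gordon fields

We recall the dispersive estimate and the endpoint Strichartz estimate that follows from it by [11]:
$$
\|e^{-it\langle D\rangle}P_{\le\mu}f\|_\infty\lesssim\mu^C\langle t\rangle^{-3/2}\|f\|_1,\qquad
\|e^{-it\langle D\rangle}P_{\le\mu}f\|_{L^2_tL^6}\lesssim\mu^C\|f\|_2. \tag{2.6}
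$$

**Lemma 2.3.** *If $(\partial_t+i\langle D\rangle)V=G$, then $\|\langle D\rangle^{-1}V\|_\Phi\lesssim\|V(0)\|_2+\|G\|_{L^1_tL^2}$.*

*Proof.* By Duhamel's formula and Minkowski's inequality we may assume $G=0$. Then $\langle D\rangle^{-1}V$ solves the free Klein-Gordon equation. Its energy flux through a cone $r=t+q$ controls the square of its $L^2$ norm on that cone, and is bounded by the energy. Integrate over $|q|\le\rho$. ∎

We call $f$ a *$(\rho,\mu)$-profile* if $\hat f$ is supported in $|\xi|\le\mu$ and $\|\langle x/\rho\rangle^mf\|_2\lesssim_m1$ for all $m$. For any $f\in X^j$, the function $P_\mu(\chi_\rho f)$ is $\mu^{-j}\|\chi_\rho f\|_{H^j}$ times such a profile. Hence estimates for profiles that lose $\rho^a\mu^C$ can be summed to give estimates in $X^{C'}$.

We write $A\lessapprox B$ for $A\lesssim\mu^CB$. If $f$ is a $(\rho,\mu)$-profile and $R=\rho+T$, then (2.1) gives
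$$
\langle x/R\rangle^2e^{-it\langle D\rangle}f=\sum_{j=0}^2(t/R)^je^{-it\langle D\rangle}f_j,\qquad f_j\text{ a $(\rho,\mu)$-profile}. \tag{2.7}
$$

**Lemma 2.4.** *Let $f$ be a $(\rho,\mu)$-profile, $v=e^{-it\langle D\rangle}f$ and $\theta=\min\{1,\rho/T\}$. The following hold on $\mathcal I_T$.*

*i) $|v|\lessapprox\min\{1,\rho/\langle t+r\rangle\}^{3/2}$.*

*ii) $\|v\|_{L^2_TL^\infty}\lessapprox\min\{\theta^{1/2},\rho^{3/2}/T\}$.*

*iii) $\|vW\|_{L^2_TL^2}\lessapprox\theta\|h\|_2$ for every $W=e^{\pm it|D|}h$.*

*iv) If $\rho_1\le T/(100\mu^2)$, then $\|v\|_{L^2(\{|t-r|\le\rho_1\})}\lessapprox\rho_1^{1/2}\theta^2$.*

*Proof.* Since $\|f\|_1\lesssim\rho^{3/2}$, Bernstein's inequality and (2.6) give $|v|\lessapprox\theta^{3/2}$. Applying this to the terms of (2.7) gives i).

If $\rho\ge T$, then ii) and iii) follow from (2.6) and Bernstein's inequality. Suppose that $\rho<T$, and put
$$
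R=\max\{\rho,T/\rho\},\qquad \ell=R/T\le1,
$$
so that $\rho\ell\ge1$. Take a smooth partition of unity $\psi((\xi-c)/\ell)$, $c\in\ell\mathbb Z^3$, with $\psi$ compactly supported. Set
$$
v_c=\psi((D-c)/\ell)v,\qquad \omega_c=\langle(x-ty(c))/R\rangle .
$$
Only $|c|\lesssim\mu$ contribute. Since $\nabla y\ge\langle\xi\rangle^{-3}$, the corresponding points $ty(c)$ are separated by $\gtrsim\mu^{-3}R$. Hence $\sum_c\omega_c^{-4}\lessapprox1$, and Cauchy–Schwarz gives
$$
|v|^2\lessapprox\sum_c|\omega_c^2v_c|^2. \tag{2.8}
$$
By (2.1),
$$
\frac{x-ty(c)}R\,e^{-it\langle D\rangle}=e^{-it\langle D\rangle}\Big(\frac xR+\frac tT\,\frac{y(D)-y(c)}{\ell}\Big).
$$
On the Fourier side, $x/R$ and $x/\rho$ cost at most $(\rho\ell)^{-1}\le1$ when they fall on $\psi((\xi-c)/\ell)$ or on $(y(\xi)-y(c))/\ell$. Therefore $\omega_c^2v_c$ and $\omega_c^4v_c$ are sums of $O(1)$ terms $(t/T)^je^{-it\langle D\rangle}g_c$. Here $\hat g_c$ is supported in a cube of side $O(\ell)$ about $c$, and $\sum_c\|\langle x/\rho\rangle^2g_c\|_2^2\lesssim1$.

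Suppose that $\rho^2\ge T$, so that $\ell=\theta$. By (2.6) and Bernstein's inequality,
$$
\|e^{-it\langle D\rangle}g_c\|_{L^2_tL^\infty}\lessapprox\theta^{1/2}\|g_c\|_2 .
$$
By (2.4) with $\sigma\sim\mu^{-2}$,
$$
\|We^{-it\langle D\rangle}g_c\|_{L^2_{t,x}}\lessapprox\theta\|g_c\|_2\|h\|_2 .
$$
Now (2.8) gives ii) and iii).

Suppose that $\rho^2<T$, so that $R=1/\theta$. Then ii) follows from i). By (2.6), $|\omega_c^4v_c|\lessapprox\theta^{3/2}b_c$ with $\sum b_c^2\lesssim1$. Thus (2.5) gives
$$
\|W\omega_c^2v_c\|_{L^2_TL^2}\lessapprox\theta^{3/2}R^{1/2}b_c\|h\|_2=\theta b_c\|h\|_2,
$$
and iii) follows from (2.8).

For iv), write $v=e^{-it\langle D\rangle}P_{\le2\mu}f$ and split $f$ at radius $T/(100\mu^2)$. The outer part has $L^2$ norm $\lessapprox\theta^2$, so Lemma 2.3 handles it. For the inner part, the kernel is evaluated at distances at least $t(1-1/(50\mu^2))$, whereas $|y(\xi)|\le1-1/(10\mu^2)$ for $|\xi|\le2\mu$. Integration by parts bounds the kernel by $\mu^CT^{-10}$. The inner part therefore contributes $\lessapprox T^{-6}\le\theta^2$. ∎

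Summing i) and ii) over profiles, we obtain
$$
|e^{-it\langle D\rangle}f|\lesssim\langle t+r\rangle^{-a}\|f\|_{X^C},\qquad
\|e^{-it\langle D\rangle}f\|_{L^2_TL^\infty}\lesssim T^{-1/2-5\delta}\|f\|_{X^C}. \tag{2.9}
$$
In the second estimate the worst case is $\rho\sim T^{1/2}$, which gives $T^{-1/4-a/2}$.

### 2.4. Weighted bilinear estimates

From now on, $g^+=g$ and $g^-=\bar g$.

**Proposition 2.1.** *Let $\Pi$ be admissible. Let $w$ be a free wave and $v=e^{-it\langle D\rangle}f$, with $\|w\|_{Y^C}\le1$ and $\|f\|_{X^C}\le1$ for a sufficiently large absolute $C$. Then*
$$
\|\Pi(\partial w,v^\pm)\|_{L^1_TX_t}\lesssim T^{-4\delta}, \tag{2.10}
$$
$$
\|\Pi(w,v^\pm)\|_{L^1_TX_t}\lesssim T^{1/2+\delta}, \tag{2.11}
$$
$$
\|e^{it\langle D\rangle}(wv)\|_{L^1_TX}\lesssim T^{-4\delta}. \tag{2.12}
$$

*Proof.* By (2.3) we may take $\Pi$ to be the product, and the sign $\pm$ is then irrelevant. It suffices to treat a $\rho_1$-wave $w$ with $\|\partial w(0)\|_{H^3}\le1$ and a $(\rho,\mu)$-profile $f$, allowing a loss of $(\rho_1\rho)^a\mu^C$. Let $\theta=\min\{1,\rho/T\}$. By (2.1) and (2.7), we may replace $X_t$ by $L^2$ at the cost of a factor $(\rho+T)^a\sim\rho^a\theta^{-a}$.

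*Case 1: $\rho_1\le T/(100\mu^2)$.* Lemma 2.1 ii), applied to $w$ and $\partial w$, and Lemma 2.4 iv) give
$$
\|(w,\partial w)v\|_{L^1_TL^2}\lessapprox T^{-4\delta}\rho_1^a\theta^2 .
$$
Since $\theta^{2-a}\le1$, all three estimates follow. For (2.12) we also use (2.2).

*Case 2: $\rho_1>T/(100\mu^2)$.* Now $T^a\lessapprox\rho_1^a$. Lemma 2.1 i) gives $\|wv\|_{L^1_TL^2}\lesssim T^{1/2+\delta}$, which proves (2.11). Since $T^{-1}\le\theta\le1$, Lemma 2.4 iii) gives
$$
\|\partial w\,v\|_{L^1_TX_t}\lessapprox T^{1/2}\rho^a\theta^{1-a}\lessapprox(\rho_1\rho)^aT^{1/2-\min\{a,1\}}=(\rho_1\rho)^aT^{-10\delta}.
$$
This proves (2.10). The same computation applies with $(1-P_{\le1})w$ in place of $\partial w$, and by (2.2) it bounds that part of (2.12).

Write $P_{\le1}w=\sum w_\lambda$ over dyadic $\lambda\in[1/T,1]$. Here $w_{1/T}=P_{\le1/T}w$, and $w_\lambda=(P_{\le\lambda}-P_{\le\lambda/2})w$ otherwise. Fix $\lambda$ and put $R=\rho+\lambda T$. Up to a constant, the Fourier transform of $e^{it\langle D\rangle}(w_\lambda v)$ is
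$$
\int e^{it(\langle\zeta\rangle-\langle\zeta-\xi\rangle)}\,\hat w_\lambda(t,\xi)\,\hat f(\zeta-\xi)\,d\xi .
$$
When $R^{-1}\nabla_\zeta$ falls on $\hat f$, it produces another profile. When it falls on the exponential, it produces the factor
$$
i\,\frac{t\lambda}R\int_0^1\frac\xi\lambda\cdot\nabla y(\zeta-s\xi)\,ds,\qquad\text{where }\frac{t\lambda}R\le2 .
$$
A second derivative produces factors of the same form. Thus $\langle x/R\rangle^2e^{it\langle D\rangle}(w_\lambda v)$ is a combination, with bounded coefficients, of terms $e^{it\langle D\rangle}\Pi'(w',v')$. Here $\Pi'$ is admissible, $w'=(D/\lambda)^\beta w_\lambda$ with $|\beta|\le2$, and $v'$ is the free evolution of a $(\rho,\mu)$-profile.

The wave $w'$ has energy $O(1)$. If $\lambda>1/T$, it is also a sum of two half-waves with $L^2$ norms $O(1/\lambda)$. By (2.3), Lemma 2.1 i) and Lemma 2.4 iii),
$$
\|\Pi'(w',v')\|_{L^2_TL^2}\lessapprox T^\delta\min\{1,\rho/(\lambda T)\}.
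$$
For $\lambda=1/T$, Lemma 2.1 i) alone gives this bound. Consequently, by (2.1),
$$
\|e^{it\langle D\rangle}(w_\lambda v)\|_{L^1_TX}\lessapprox T^{1/2+\delta}(\rho+\lambda T)^a\min\Big\{1,\frac\rho{\lambda T}\Big\}
\lesssim T^{1/2+\delta+(a-1)_+}\rho^a\lessapprox(\rho_1\rho)^aT^{-9\delta}.
$$
Summing over the $O(1+\log T)$ values of $\lambda$ proves (2.12). ∎

## 3. Global existence

### 3.1. Two nonlinear transforms

Set $U=\partial_tu-i|D|u$ and $V=\partial_tv-i\langle D\rangle v$. Then
$$
(\partial_t+i|D|)U=F_u,\qquad(\partial_t+i\langle D\rangle)V=F_v .
$$
The terms containing an undifferentiated $u$ are $uh_1$ in $F_u$ and $uA_+(D)V+uA_-(D)\bar V$ in $F_v$. Here $h_1=\sum_Jp_{0J}\partial^Jv$, and $A_\pm$ are smooth symbols of order zero. Define
$$
\tilde u=u+uh_1,\qquad \tilde V=V-uh_2,\qquad h_2=(2i\langle D\rangle)^{-1}A_-(D)\bar V .
$$
Direct computation gives
$$
-\Box(uh_1)=-uh_1+2(\partial_tu\,\partial_th_1-\nabla u\cdot\nabla h_1)+h_1F_u+u\sum_Jp_{0J}\partial^JF_v,
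$$
$$
(\partial_t+i\langle D\rangle)(uh_2)=uA_-(D)\bar V+\partial_tu\,h_2+i[\langle D\rangle,u]h_2+u(2i\langle D\rangle)^{-1}A_-(D)F_v .
$$
The commutator has symbol $\xi\cdot\int_0^1y(\eta+s\xi)\,ds$, so it is an admissible operator applied to $(\nabla u,h_2)$.

Call $u,\partial_tu,\tilde u,\partial_t\tilde u$ *wave factors*, and call $V^\pm,\tilde V^\pm$ *Klein-Gordon factors*. A *term of degree $m$* is an expression $\Pi(g_1,\dots,g_m)$ in which $\Pi$ is admissible, $g_1$ is a wave factor, $g_2$ is a Klein-Gordon factor, and the other $g_i$ are factors of either kind.

We eliminate $\partial_t^2u$ and $\partial_tV$ using the equations. Then $u-\tilde u$, $\partial_t(u-\tilde u)$ and $V-\tilde V$ are sums of terms of degree at least two. Substituting these relations a bounded number of times into the first two slots, we obtain
$$
\begin{aligned}
G_u&:=-\Box\tilde u=\sum\Pi(\partial\tilde u,\tilde V^\pm)+\mathcal R_u,\\
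G_v&:=(\partial_t+i\langle D\rangle)\tilde V=\tilde u\,A_+(D)\tilde V+\sum\Pi(\partial\tilde u,\tilde V^\pm)+\mathcal R_v .
\end{aligned}\tag{3.1}
$$
The remainders are finite sums of terms of degree at least three. In those of degree less than $12$, we have $g_1\in\{\tilde u,\partial_t\tilde u\}$ and $g_2=\tilde V^\pm$.

### 3.2. Bootstrap assumptions

Let $n=\lfloor N/2\rfloor+2$ and $k=n+C_2$. Here $C_2$ is an absolute constant large enough to absorb the derivative losses of Section 2. Define
$$
\mathcal N(t)=\int_0^t\big(\|G_u\|_{X^k_\tau}+\|e^{i\tau\langle D\rangle}G_v\|_{X^k}\big)\,d\tau,\qquad
\mathcal S(t)=\sum_{|\alpha|\le N-1}\|\partial^\alpha(v,\partial v)\|_{\Phi},
$$
where the norm $\Phi$ is taken over $[0,t]$.

The standard local theory gives a unique solution, which persists together with its weighted $H^N$ norm as long as $E_N$ is bounded. In particular, $\mathcal N$ and $\mathcal S$ are finite and continuous. Let $\epsilon_1=C_1\epsilon$, with $C_1$ large and $\epsilon_1$ small, and assume that on $[0,T_*]$
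$$
E_{N-1}(t)+\mathcal N(t)+\langle t\rangle^{-1/2}\|U\|_{H^N}+\langle t\rangle^{-\delta}\big(\|V\|_{H^N}+\mathcal S(t)\big)\le\epsilon_1. \tag{3.2}
$$

**Proposition 3.1.** *Under (3.2), the left side of (3.2) is $\lesssim\epsilon+\epsilon_1^2$, uniformly in $T_*$ and $C_1$.*

By continuity, this proposition gives global existence and (3.2) for all time. The bounds (1.4) are contained in (3.4) below, so Theorem 1.1 follows. In the proof, all time intervals are intersected with $[0,T_*]$.

By Duhamel's formula,
$$
\tilde u(t)=w^{\rm in}(t)+\int_0^tw^\tau(t)\,d\tau,\qquad
\tilde V(t)=e^{-it\langle D\rangle}\Big(f^{\rm in}+\int_0^tf^\tau\,d\tau\Big).
$$
Here $w^{\rm in}$ and $w^\tau$ are free waves, and $\partial_t\tilde u$ has the corresponding representation. By (3.2) and the properties of $Y^k$,
$$
\|w^{\rm in}\|_{Y^k}+\|f^{\rm in}\|_{X^k}+\int_0^{T_*}\big(\|w^\tau\|_{Y^k}+\|f^\tau\|_{X^k}\big)\,d\tau\lesssim\epsilon_1. \tag{3.3}
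$$
Minkowski's inequality therefore transfers Lemma 2.1 iii), (2.9) and Proposition 2.1 to $\tilde u$ and $\tilde V$.

We next return to $u$ and $V$. The bound on $E_{N-1}$ makes $u$, $h_1$, $\partial_th_1$ and $h_2$ small in $W^{n+1,\infty}$. Since $u=\tilde u/(1+h_1)$, the derivatives of $(u,\partial_tu)$ of order at most $n$ are pointwise dominated by those of $(\tilde u,\partial_t\tilde u)$.

Also, $h_2$ is the convolution of $\bar V$ with an integrable kernel that decays rapidly. Hence $uh_2$ can be absorbed in the identity $V=\tilde V+uh_2$. This works in $W^{n+1,\infty}$, with or without the weight $\langle t+r\rangle^a$.

Put
$$
\mathcal U=\sum_{|\alpha|\le n}|\partial^\alpha(u,\partial_tu,\tilde u,\partial_t\tilde u)|,\qquad
\mathcal V=\sum_{|\alpha|\le n}|\partial^\alpha(v,\partial v,V,\tilde V)| .
$$
We conclude that
$$
\mathcal U\lesssim\epsilon_1\langle t+r\rangle^{-\min\{a,1\}}\langle t-r\rangle^{-(a-1)_+},\qquad
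\mathcal V\lesssim\epsilon_1\langle t+r\rangle^{-a}, \tag{3.4}
$$
$$
\|\mathcal U\|_{L^2_TL^\infty}\lesssim\epsilon_1T^{-1/5},\qquad
\|\mathcal V\|_{L^2_TL^\infty}\lesssim\epsilon_1T^{-1/2-5\delta},\qquad
\|\mathcal Ug\|_{L^1_TL^2}\lesssim\epsilon_1T^{-4\delta}\|g\|_\Phi. \tag{3.5}
$$

Finally, let $\|g\|_*=\sum_\rho\rho^a\|\chi_\rho g\|_\infty$. Every factor $g$ satisfies
$$
\sum_{|\alpha|\le n}\|\partial^\alpha g\|_*\lesssim\epsilon_1\langle t\rangle^a,\qquad\|\nabla g\|_{H^{N-4}}\lesssim\epsilon_1. \tag{3.6}
$$
For wave factors, the first bound holds because a $\rho$-wave is supported in $r\le t+\rho$. For $\tilde V$ it follows from (2.2) and Sobolev's inequality, and for $V$ it follows from $V=\tilde V+uh_2$. The second bound follows from the bound on $E_{N-1}$.

### 3.3. Improved weighted estimates

Fix $T$. Let $M$ be dyadic with $M\sim T^\nu$, where $\nu=\delta/C_3$ and $C_3$ is a large absolute constant. In each term of (3.1), split each factor as $g=P_{\le M}g+\sum_{\mu>M}P_\mu g$.

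**Step 1. High frequencies.** Consider the pieces whose largest frequency is $\mu>M$. We use (2.3) and
$$
\|gg'\|_{X_t}\lesssim\langle t\rangle^a\|g\|_2\|g'\|_*. \tag{3.7}
$$
Put the factor of frequency $\mu$ in $L^2$, another factor in $\|\cdot\|_*$, and the rest in $L^\infty$. By (3.6), these pieces have total $L^1_TX^k_t$ norm
$$
\lesssim\epsilon_1^2T^{1+2a}\sum_{\mu>M}\mu^{k+C-N}\lesssim\epsilon_1^2T^4M^{-N/3}\lesssim\epsilon_1^2T^{-1}.
$$
This uses $N\ge15/\nu$, which holds if $C_0$ is large. By (2.2), the same bound holds for their contribution to $\mathcal N$.

**Step 2. Low frequencies.** Now every factor carries $P_{\le M}$. Distribute the at most $k$ derivatives by Leibniz' rule. Derivatives beyond order $k$ in (3.3), or beyond order $n$ in (3.4) and (3.6), cost a factor $M^C$. Since $k-n=C_2$, this $C$ is absolute.

- The quadratic terms contribute $\lesssim\epsilon_1^2M^CT^{-4\delta}$, by (2.10), (2.12) and (2.2).
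- For terms of degree $3$ to $11$, apply (2.10) or (2.11) to the first two factors and (3.4) to the others. They contribute $\lesssim\epsilon_1^3M^CT^{1/2+\delta-\min\{a,1\}}=\epsilon_1^3M^CT^{-9\delta}$.
- For terms of degree at least $12$, apply (3.7) with $g_2$ in $L^2$. Each of the remaining factors, of which there are at least ten, is $O(\epsilon_1T^{-1/2})$. These terms contribute $\lesssim\epsilon_1^3M^CT^{4-5}$.

Choose $C_3$ so that $M^C\lesssim T^\delta$. Summing in $T$ gives $\mathcal N\lesssim\epsilon_1^2$.

### 3.4. Improved energy estimates

**Step 1. Order $N-1$.** For $|\alpha|\le j\le N$, Leibniz' rule gives
$$
|\partial^\alpha(F_u,F_v)|\lesssim\mathcal U\sum_{|\beta|\le j}|\partial^\beta(v,\partial v)|+\mathcal V\sum_{|\beta|\le j}|\partial^\beta\partial u|. \tag{3.8}
$$
Taking $j=N-1$ and using (3.5) and (3.2), we obtain
$$
\|(F_u,F_v)\|_{L^1_TH^{N-1}}\lesssim\epsilon_1^2(T^{-4\delta}T^\delta+T^{-5\delta})\lesssim\epsilon_1^2T^{-3\delta}. \tag{3.9}
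$$
Hence $E_{N-1}\lesssim\epsilon+\epsilon_1^2$.

**Step 2. Order $N$ when $a\ge1$.** By (3.4) and (3.8),
$$
\|(F_u,F_v)\|_{H^N}\lesssim\epsilon_1\langle t\rangle^{-1}E_N .
$$
For small $\epsilon_1$, Gronwall's inequality gives
$$
E_N(t)+\int_0^t\|F_v\|_{H^N}\,d\tau\lesssim\epsilon\langle t\rangle^\delta .
$$
Lemma 2.3 then gives $\mathcal S(t)\lesssim\epsilon\langle t\rangle^\delta$. This proves Proposition 3.1 when $a\ge1$.

**Step 3. Order $N$ under (1.3).** By (3.8) and (3.5),
$$
\|F_u\|_{L^2_TH^N}\lesssim\epsilon_1^2(T^{\delta-1/5}+T^{-5\delta})\lesssim\epsilon_1^2. \tag{3.10}
$$
Therefore $\|U\|_{H^N}\lesssim\epsilon+\epsilon_1^2\langle t\rangle^{1/2}$.

Let $|\alpha|\le N$. By (1.3), all terms of $\partial^\alpha F_v$, except those of the form $v\,\partial^\alpha\partial u$ with $|\alpha|=N$, are bounded by
$$
\mathcal U\sum_{|\beta|\le N}|\partial^\beta v|+\mathcal V\sum_{|\beta|\le N-1}|\partial^\beta\partial u| .
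$$
As in (3.9), this expression has $L^1_TL^2$ norm $\lesssim\epsilon_1^2T^{-3\delta}$.

Each exceptional term is a finite sum of products $Zg$, where
$$
Z=m(D)\partial^\alpha U^\sigma,\qquad g=\langle D\rangle^{-1}V^{\sigma'},\qquad \sigma,\sigma'\in\{\pm\},
$$
and $m$ is bounded. Let $\mathcal B(Z,g)$ be the bilinear operator with symbol
$$
\frac1{i(\langle\xi+\eta\rangle-\sigma|\xi|-\sigma'\langle\eta\rangle)}
=\frac{\langle\xi+\eta\rangle+\sigma|\xi|+\sigma'\langle\eta\rangle}{2i|\xi|\,(\omega\cdot\eta-\sigma\sigma'\langle\eta\rangle)},\qquad\omega=\frac\xi{|\xi|}.
$$
Then
$$
(\partial_t+i\langle D\rangle)\mathcal B(Z,g)=Zg+\mathcal B(m(D)\partial^\alpha F_u,g)+\mathcal B(Z,\langle D\rangle^{-1}F_v). \tag{3.11}
$$

We claim that
$$
\|\mathcal B(Z,g)\|_2\lesssim\big(\|Z\|_2+\||D|^{-1}Z\|_2\big)\|g\|_{W^{C,\infty}}. \tag{3.12}
$$
Indeed, $|\omega\cdot\eta\pm\langle\eta\rangle|\ge1/(2\langle\eta\rangle)$. So any fixed number of $(\omega,\eta)$-derivatives of $(\omega\cdot\eta\pm\langle\eta\rangle)^{-1}$ grow at most polynomially in $\eta$. Its expansion $\sum_jY_j(\omega)b_j(\eta)$ in spherical harmonics therefore satisfies
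$$
\sum_j\|Y_j\|_\infty\|b_j(D)g\|_\infty\lesssim\|g\|_{W^{C,\infty}}.
$$
The operator with this symbol thus maps $L^2\times W^{C,\infty}$ to $L^2$. By Leibniz' rule, it also maps $H^1\times W^{C+1,\infty}$ to $H^1$. Treating the three summands of the numerator separately gives (3.12).

Since $|\alpha|=N\geq1$, the bracket in (3.12) is $\lesssim\|U\|_{H^N}\lesssim\epsilon_1T^{1/2}$. By (3.4) and (3.5),
$$
\|\mathcal B(Z,g)\|_{L^\infty_TL^2}\lesssim\epsilon_1^2T^{1/2-a},\qquad
\|\mathcal B(Z,g)\|_{L^2_TL^2}\lesssim\epsilon_1^2T^{-5\delta}. \tag{3.13}
$$
The last two terms of (3.11) have $L^1_TL^2$ norm
$$
\lesssim\big(\|F_u\|_{L^2_TH^N}+\epsilon_1T^{1/2}\|\mathcal U\|_{L^2_TL^\infty}\big)\|\mathcal V\|_{L^2_TL^\infty}\lesssim\epsilon_1^3T^{-1/5},
$$
where we used (3.10).

We have shown that, for every $|\alpha|\le N$,
$$
\partial^\alpha V=V_\alpha+\mathcal B_\alpha,\qquad
\|V_\alpha(0)\|_2+\|(\partial_t+i\langle D\rangle)V_\alpha\|_{L^1_tL^2}\lesssim\epsilon+\epsilon_1^2, \tag{3.14}
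$$
where $\mathcal B_\alpha$ satisfies (3.13). It follows that $\|V\|_{H^N}\lesssim\epsilon+\epsilon_1^2$.

Each function appearing in $\mathcal S$ is a sum of terms $b(D)\partial^\alpha V^\pm$ with $|\alpha|\le N$ and $|b(\xi)|\lesssim\langle\xi\rangle^{-1}$. Apply Lemma 2.3 to the part coming from $V_\alpha$. For the part coming from $\mathcal B_\alpha$, use $\|\cdot\|_\Phi\le\|\cdot\|_{L^2_{t,x}}$ and (3.13). This gives $\mathcal S\lesssim\epsilon+\epsilon_1^2$, and completes the proofs of Proposition 3.1 and Theorem 1.1. ∎

## 4. Scattering results

*Proof of Theorem 1.2.* By (3.9), $F_u$ and $F_v$ belong to $L^1([0,\infty);H^{N-1})$. Hence $e^{it|D|}U$ and $e^{it\langle D\rangle}V$ converge in $H^{N-1}$, and their limits define $u^*$ and $v^*$.

Under (1.3), Step 3 of Section 3.4 applies for every admissible value of $a$. By (3.14), $e^{it\langle D\rangle}V_\alpha$ converges in $L^2$. By (3.13), $\mathcal B_\alpha\to0$ in $L^2$. Thus $e^{it\langle D\rangle}V$ converges in $H^N$. ∎

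## 5. Optimality of the weights

### 5.1. Failure of scattering

*Proof of Theorem 1.3 i).* Take $u_0=0$ and
$$
u_1=\frac{\epsilon'}{\langle x\rangle^{2}\log(2+r^2)}
$$
with $\epsilon'>0$ small. Then $\langle x\rangle^{1/2}\partial^\alpha u_1\in L^2$ for all $\alpha$. The free wave $u$ is bounded, and Kirchhoff's formula gives
$$
t\log t\;u(t,tz)\to H(z):=\frac{\epsilon'}{8\pi}\int_{\mathbb S^2}|z+\omega|^{-2}\,d\omega
$$
locally uniformly in $|z|<1$. The function $H$ is smooth, radial and positive. The equation for $v$ is linear, so $v$ is global.

Suppose that $e^{it\langle D\rangle}V\to f$ in $L^2$. We claim that $f=0$. Let $\psi$ be the real free Klein-Gordon field with $\partial_t\psi-i\langle D\rangle\psi=e^{-it\langle D\rangle}\varphi$, where $\hat\varphi\in C_c^\infty$. The quantity
$$
\Omega(v,\psi)=\int(\psi\,\partial_tv-v\,\partial_t\psi)\,dx
$$
is bounded in time, and its time derivative is $\int uv\psi\,dx$.

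For some $c>0$, $\psi$ decays rapidly outside $r\le(1-c)t$. By (2.1), multiplication by a function of $x/t$ acts on $\psi$ asymptotically in $L^2$ as the same function of $y(D)$. Using the Riemann–Lebesgue lemma for the oscillating terms, we find
$$
t\log t\,\frac d{dt}\Omega(v,\psi)\to\tfrac12\operatorname{Re}\big\langle f,\langle D\rangle^{-2}H(y(D))\varphi\big\rangle .
$$
Since $1/(t\log t)$ is not integrable at infinity, this limit must vanish for every $\varphi$. As $H>0$, we get $f=0$.

Now take two solutions $v^1,v^2$ with small $C_c^\infty$ data and $\Omega(v^1,v^2)\ne0$. The quantity $\Omega(v^1,v^2)$ is conserved. If both solutions scattered, both would tend to zero in $H^1\times L^2$, which is impossible. ∎

### 5.2. Blow-up

*Proof of Theorem 1.3 ii).* Fix $\gamma$ with $(1+\kappa)/2<\gamma<1$. For large $R$, set
$$
A_0=R^{-\gamma},\qquad d=R^{-2},\qquad b=d^{N+1}.
$$
Write $x=(x_1,x')$ and regard $\chi$ as a function of the radius. Choose $\varphi\in C_c^\infty((-1,0))$ with $\varphi\ge0$ and $\max\varphi=1$. Take $u_0=v_0=0$ and
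$$
u_1=A_0\,\chi(|x_1|)\,\chi\big(|x'|/(4\sqrt R)\big),\qquad
v_1=b\,\varphi(x_1/d)\,\chi\big(|x'|/(4\sqrt R)\big).
$$
Then
$$
\|\mathrm{data}\|_{N,\kappa}\lesssim R^{(1+\kappa)/2}(R^{-\gamma}+R^{-2})\to0 .
$$
Suppose that a smooth solution exists on $[0,R]$.

Consider a point with $t\le R$, $x_1\ge t-d$ and $|x'|\le1$. The base of its backward light cone meets $\{x_1\le1\}$ only where $|x'|\le2\sqrt R$. On that base the data are therefore independent of $x'$. By uniqueness, so is the solution at such points. Moreover $v=0$ for $x_1\ge t$, because its equation is linear in $v$.

On the strip $t-d\le x_1\le t$, $x'=0$, the functions $A=(\partial_t-\partial_1)u$ and $B=(\partial_t-\partial_1)v$ thus satisfy
$$
(\partial_t+\partial_1)A=AB,\qquad(\partial_t+\partial_1)B=AB-v,\qquad A|_{t=0}=A_0,\qquad B|_{t=0}=b\varphi(x_1/d).
$$
Let $p(t)=\max B$ and $m(t)=\max(-B)$, taken over the section of the strip at time $t$. Both are Lipschitz, and both are nonnegative because $B=0$ on $x_1=t$. Put $\Sigma(t)=\sup_{[0,t]}\max\{p,m\}$.

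Integrating $B$ along incoming characteristics gives $|v|\le d\,\Sigma$. Since $(\partial_t+\partial_1)(A-B)=v$, it follows that
$$
|A-B-A_0|\le b+\Sigma/R .
$$

Initially $\Sigma=p=b$ and $m=0$. Consider the maximal initial interval on which $\Sigma\le2p$. Evaluating the equation for $B$ at its extrema gives, almost everywhere on this interval,
$$
p'\ge p\,(A_0-b-2d+p/2),\qquad m'\le m\,(A_0+b+p/2)+2dp .
$$
For large $R$, the first inequality implies
$$
p'\ge\tfrac12p\,(A_0+p). \tag{5.1}
$$
The two inequalities together imply $(m/p)'\le2(b+d)\,m/p+2d$, so $m/p\lesssim Rd=R^{-1}$. Hence $p$ is increasing and $\Sigma=p$ on the interval, which must therefore be all of $[0,R]$.

But (5.1) forces $p$ to become infinite by the time
$$
\frac2{A_0}\log\Big(1+\frac{A_0}b\Big)\lesssim R^\gamma\log R .
$$
For large $R$ this time is less than $R$, a contradiction. ∎
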